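# A short proof of the soundness and completeness of CL3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Japaridze proved that the calculus CL3 axiomatizes the finite-depth, elementary-base fragment of computability logic. Provable formulas have effectively obtainable uniform solutions, and unprovable ones fail under a Δ₂ interpretation. We give a short, self-contained proof. One lemma on provability yields both players' strategies, and the counter-interpretation is computed directly from the halting set. The proof also shows that a single interpretation refutes all unprovable sentences that avoid one reserved variable.

## 1. Introduction

### The theorem

The main theorem of [2] (Theorem 5.9) says that CL3 proves a formula F if and only if F is valid, and moreover:

- **(a)** From a proof of F one can effectively construct a machine that wins F\* for every F-admissible interpretation \*.
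- **(b)** If F is unprovable, then F\* is not computable for some F-admissible interpretation \* by finitary Δ₂ predicates.

Completeness needs the usual convention that F is *clean*: no free variable of F is also quantified in F. The convention is explicit in later work [8, §7.3]. It is missing from the arXiv text of [2], and Section 7 shows that completeness is false without it. The theorem below covers all formulas, clean or not. An *instance* of a formula is obtained by substituting constants for all its free variables.

**Theorem.**

1. *Every instance of a provable formula is provable. A clean formula is provable if all its instances are.*
2. *From any formula F one can compute a machine H_F such that, if all instances of F are provable, then H_F wins F\* for every F-admissible interpretation \*.*
3. *For each variable s there is one interpretation \* by finitary Δ₂ predicates with the following property. For every F in which s does not occur, \* is F-admissible, and F\* is not computable if F has an unprovable instance.*

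Parts 1 and 2 give soundness and (a) for every formula. Parts 1 and 3 give completeness and (b) for every clean formula.

For arbitrary F, let F° result from renaming its free variables to distinct fresh ones. Then F° is clean and has the same instances as F. So if F° is provable, F has a uniform solution, and otherwise F has a finitary Δ₂ counter-interpretation.

### Previous proofs

The only earlier proof of the full theorem that I know is the original one [2, §§7–9]. The completeness of the larger system CL4 is proved by reduction to it [3].

Simpler completeness proofs are known for a propositional system [4] and for the first-order system CL12 [6, 7]. They concern only *uniform* validity, where the counter-interpretation may depend on the machine to be defeated. They therefore give neither completeness for validity nor (b). Mezhirov and Vereshchagin [9] shortened the completeness proof for a different fragment, positive intuitionistic logic, and showed that uniform and non-uniform validity coincide in Blass's semantics.

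### What is new

The completeness proof in [2] introduces a dual calculus CL3′ and extracts from it a computable counterstrategy in a second machine model. It defines limit predicates that track this strategy, transports finitely many countermodels along permutations of the constants, and verifies the arithmetical complexity of their combination. This takes sixteen numbered lemmas, conventions and assumptions. The paper also imports from [1] the theory of static games, the equivalence of the two machine models, and a lemma on playing one machine against another.

None of this is needed here, for two reasons.

- **The Δ₂ bound already allows the halting set ∅′ as an oracle.** This oracle decides provability. It also decides whether a machine will ever move again against a silent opponent. So we can first compute the end of the play, and then build a countermodel for the very sentence reached.
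- **Soundness needs no tracking of a derivation.** The strategy "make any move that is found to lead to a provable sentence" wins. The environment's speed is harmless because moves of opposite players commute. This strategy searches for proofs and so may be slow, but (a) makes no claim about time.

The independence of the interpretation from F in part 3 comes at no extra cost. We use only two outside results [10]: first-order validity is computably enumerable (Gödel), and a relation is Δ₂ if and only if it is computable in ∅′ (Post).

Several ideas are inherited. Reading moves as rewritings of formulas, and diagonalizing through a spare variable, come from [2]. A non-effective counterstrategy that preserves unprovability is used in [6, 7]. The effect of the environment's moves on provability is studied for CL12 in [5, §8]. Lemma 3 is the classical arithmetized completeness theorem [10, §72], proved by Henkin's method [11].

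## 2. Definitions

These are the definitions of [2], in compressed form.

### The calculus

Terms are variables and the constants 0, 1, 2, …. Formulas are built from atoms p(t₁,…,tₙ), ⊤, ⊥ by ¬, ∧, ∨, ∀, ∃ and the *choice operators*

G₁⊓…⊓Gₙ,  G₁⊔…⊔Gₙ,  ⊓xG,  ⊔xG.

We read G→H as ¬G∨H. There is no equality and there are no function symbols. A *sentence* is a formula without free variables. A formula without choice operators is *elementary*.

The players are ⊤ (the machine) and ⊥ (the environment). A *choice* in F is an occurrence of a subformula whose main operator is a choice operator and which is not in the scope of another choice operator. It *belongs to* ⊥ if it is of type ⊓ and under an even number of negations, or of type ⊔ and under an odd number. Otherwise it belongs to ⊤.

To *resolve* a connective choice with i is to replace it by its component Gᵢ. To resolve ⊓xG or ⊔xG with a term t is to replace it by G[x/t].

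The formula ‖F‖ results from replacing each choice of type ⊓ by ⊤ and each choice of type ⊔ by ⊥. We call F *stable* if ‖F‖ is classically valid, and *instable* otherwise. The rules of CL3 are as follows, where B combines B1 and B2 of [2].

- **A.** Infer a stable F from premises that include every resolution of each connective choice of ⊥ and, for each quantifier choice of ⊥, its resolution with some variable not occurring in F.
- **B.** Infer F from one resolution of a choice of ⊤. If ⊓xG or ⊔xG is resolved with a variable t, neither the choice nor any free occurrence of x in G may lie in the scope of a quantifier on t.

Stability is computably enumerable, and hence so is provability. Thus ∅′ decides both.

### The games

A *valuation* e maps variables to constants and fixes each constant. We write eF for the corresponding instance of F, and e[x:=c] for e with its value at x changed to c. A *predicate* is a function from valuations to truth values. It is *finitary* if it is determined by the values of finitely many variables.

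An *interpretation* \* assigns to each n-ary letter p a predicate p\* together with a tuple **u** of n distinct variables. It is *F-admissible* if no p\* depends on a variable that occurs in F and is outside its own tuple.

A *run* is a sequence of moves (strings), each labelled by a player. A *position* is a finite run. An illegal run is lost by the player who made the first illegal move. The legal runs of G\* at a valuation d, and their winners, are defined recursively.

- **Atoms.** Only the empty run is legal. Player ⊤ wins p(**t**) iff p\* is true at d[**u**:=d(**t**)]. The atoms ⊤ and ⊥ are won by the player of the same name.
- **¬G.** This is G with the players interchanged.
- **G₁∧…∧Gₙ.** Every move must have the form "i.α" with 1≤i≤n. Let Γⁱ consist of the moves of Γ with prefix "i.", with that prefix deleted. Then Γ is legal iff each Γⁱ is legal in Gᵢ, and ⊤ wins iff it wins each Γⁱ.
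- **∀xG.** The legal runs are those of G. Player ⊤ wins iff it wins the same run of G at d[x:=c] for every c.
- **G₁⊓…⊓Gₙ and ⊓xG.** Player ⊤ wins the empty run. Any other legal run starts with a move i, respectively c, by ⊥. It continues as Gᵢ at d, respectively as G at d[x:=c].

The operators ∨, ∃ and both forms of ⊔ are the De Morgan duals.

### The machines

A *machine* (an HPM in [2]) is a deterministic Turing machine that can make moves and has two extra read-only tapes. One holds a valuation e, and the other holds the current position. In each clock cycle the environment makes any finite number of moves and the machine makes at most one. These moves are appended to the position, the environment's first.

The machine *wins* F\* if, for every e and every behaviour of the environment, ⊤ wins the resulting run of F\* at e. The game F\* is *computable* if some machine wins it. The formula F is *valid* if F\* is computable for every F-admissible \*.

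## 3. Playing is rewriting

The *address* of a choice is the string "i₁.i₂.….iₖ." listing the branches taken at ∧- and ∨-nodes on the path from the root to the choice. Distinct choices have distinct addresses.

Suppose that a move consists of the address of a choice followed by a component number or a constant, as appropriate, and that it is made by the owner of that choice. Let this move act on the formula by performing that resolution. The action of any other move is undefined. Write F·Γ for the result of applying the moves of Γ in order. A *⊤-successor* or *⊥-successor* of F is the result of one move by that player.

Each move reduces the number of choice operators. So if F·Γ is defined, the length of Γ is at most the number of choice operators in F.

Choices of different players are disjoint occurrences. Resolving one does not change the other, its address or its owner. Hence:

> **Commutation.** If F·⟨⊤α⟩ and F·⟨⊥β⟩ are defined, then F·⟨⊤α,⊥β⟩ and F·⟨⊥β,⊤α⟩ are defined and equal.

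A *structure* will mean a classical structure on {0,1,2,…} in which each constant names itself. Given \* and e, let M(\*,e) be the structure in which p(**c**) holds iff p\* is true at e[**u**:=**c**].

**Lemma 1.** *Let \* be F-admissible. A run Γ is legal in F\* at e iff (eF)·Γ is defined. In that case ⊤ wins Γ iff ‖(eF)·Γ‖ is true in M(\*,e).*

*Proof.* Substituting constants for free variables commutes with moves and with ‖·‖. So it suffices to prove the following for each subformula G of F and each valuation d that differs from e only at variables occurring in F:

> Γ is legal in G\* at d iff G·Γ is defined, and then ⊤ wins iff d satisfies ‖G·Γ‖ in M(\*,e).

We use induction on G. For an atom p(**t**), the valuations d[**u**:=d(**t**)] and e[**u**:=d(**t**)] differ at finitely many variables. By admissibility p\* depends on none of them, and the claim follows. The atoms ⊤ and ⊥ are immediate.

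For compound formulas we have the identities below, each side being defined exactly when the other is. Here ¬Γ is Γ with its labels reversed.

- (¬G)·Γ = ¬(G·¬Γ).
- (G₁∧…∧Gₙ)·Γ = (G₁·Γ¹)∧…∧(Gₙ·Γⁿ), if all moves have the required prefixes.
- (∀xG)·Γ = ∀x(G·Γ).
- (G₁⊓…⊓Gₙ)·⟨⊥i,Δ⟩ = Gᵢ·Δ.
- (⊓xG)·⟨⊥c,Δ⟩ = (G·Δ)[x/c].

Nonempty runs not covered by these identities have undefined action. In the last two cases the empty run leaves a formula whose ‖·‖ is ⊤. These statements match the clauses defining the games, so the induction hypothesis gives the claim in each case. The remaining operators are dual. ∎

## 4. Provability and moves

### Proof of part 1

For a map σ from terms to terms, let σF result from simultaneously replacing each free occurrence of each term t by σ(t). Occurrences of constants count as free. Call σ *safe* for F if it sends no free term of F to a variable quantified in F. We claim:

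> If F is provable and σ is safe for F, then σF is provable.

We use induction on the derivation, for all σ at once, ignoring superfluous premises of rule A. We may assume that σ sends every term not free in F to 0. Then no value of σ is quantified in F, so σ is also safe for the premises.

The choices of σF correspond to those of F, and resolving a connective commutes with σ. If H resolves a quantifier choice with t as the rules permit, then all inserted occurrences of t are free in H. Hence σH resolves the corresponding choice of σF with σ(t).

This settles rule B. Its side condition holds because σ(t) is not quantified in σF.

For rule A, the formula ‖σF‖ = σ‖F‖ is classically valid, since capture-free substitution for free variables and constants preserves validity. The connective premises come from the induction hypothesis. For a quantifier premise H with fresh variable y, first redefine σ(y) to be a variable not occurring in σF. This leaves σF unchanged and keeps σ safe for H, so the induction hypothesis supplies the required premise. The claim is proved.

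Every valuation is safe, so instances of provable formulas are provable. Conversely, let F be clean, and let e assign to its free variables distinct constants not occurring in F. The map that sends these constants back to their variables and fixes all other terms is safe for eF. It turns eF into F. So F is provable if eF is. ∎

### The key lemma

**Lemma 2.** *Let E be a sentence.*

- **(P)** *If E is provable, then all its ⊥-successors are provable. If it is also instable, then some ⊤-successor is provable.*
- **(U)** *If E is unprovable, then all its ⊤-successors are unprovable. If it is also stable, then some ⊥-successor is unprovable.*

*Proof.* For a quantifier choice in E, write E[t] for its resolution with t. If the variable y does not occur in E, then E[y] is clean and its instances are the sentences E[c]. By part 1, E[y] is provable iff all the E[c] are. Also by part 1, a provable premise E[t] of rule B with t a variable can be replaced by its instance E[0]. The rules therefore say:

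> (★) A sentence is provable iff either some ⊤-successor is provable, or it is stable and all its ⊥-successors are provable.

This gives (U) and the second assertion of (P).

For the first assertion of (P), use induction on the number of choice operators. Let E be provable and let E·⟨⊥β⟩ be defined. If the second alternative of (★) holds for E, we are done. Otherwise some E·⟨⊤α⟩ is provable. By commutation and the induction hypothesis,

E·⟨⊤α,⊥β⟩ = E·⟨⊥β,⊤α⟩

is provable. It is a ⊤-successor of E·⟨⊥β⟩, which is therefore provable by (★). ∎

## 5. Soundness: proof of part 2

The machine H_F reads the values of the free variables of F and forms E = eF. Call a position Φ *good* if E·Φ is defined and provable. The machine enumerates the good positions, each infinitely often. Whenever it lists one of the form ⟨Φ,⊤α⟩, it compares the current position with Φ, and if they are equal it makes the move α. Each comparison takes finite time, since Φ is a given finite string. This program is computable from F.

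Assume that all instances of F are provable, so the empty position is good. Consider any move made at a good position during a play.

- Suppose the environment makes it. If it is illegal, ⊤ wins. If it is legal, the new position is good by Lemma 1 and (P).
- Suppose the machine makes it, and call it α. The position just before it is ⟨Φ,Δ⟩, where ⟨Φ,⊤α⟩ is good and Δ consists of the environment's moves since the comparison. By repeated commutation, E·⟨Φ,Δ,⊤α⟩ is defined and equals E·⟨Φ,⊤α,Δ⟩. This sentence is provable by (P), so the new position is good.

So we may assume that all positions of the play are good. The whole run Γ is then finite and good.

If E·Γ were instable, (P) would give a good position ⟨Γ,⊤α⟩. The machine would list it at some time after the play had reached Γ, and would move again, a contradiction. Hence E·Γ is stable, and ‖E·Γ‖ is true in every structure. By Lemma 1, ⊤ wins Γ under every F-admissible interpretation. ∎

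## 6. Completeness: proof of part 3

**Lemma 3.** *For each instable sentence D there is a structure M_D in which ‖D‖ is false, such that truth of closed atoms in M_D is decidable in ∅′, uniformly in D.*

*Proof.* Treat ∀ as ¬∃¬, and list all elementary sentences effectively as S₀, S₁, …. Start with the satisfiable set {¬‖D‖}. At stage n, add Sₙ if this preserves satisfiability, and add ¬Sₙ otherwise. If Sₙ was added and has the form ∃xG, also add G[x/c] for the least constant c not yet occurring in the set.

Each stage leaves a finite satisfiable set. Satisfiability of finite sets is decidable in ∅′, so the construction is computable in ∅′, uniformly in D.

The union T is finitely satisfiable and contains exactly one of S and ¬S for each elementary sentence S. Hence membership in T respects the Boolean connectives. Moreover ∃xG ∈ T iff G[x/c] ∈ T for some c.

Let a closed atom hold in M_D iff it lies in T. By induction, an elementary sentence is true in M_D iff it lies in T. In particular ‖D‖ is false. ∎

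**Lemma 4.** *Given a machine H, an unprovable sentence E, and a finite description of a valuation e that is 0 at almost all variables, one can compute in ∅′ an instable sentence D with the following property. For some behaviour of the environment, H on e produces a run Γ such that either E·Γ = D, or the action of Γ on E first becomes undefined at a move of ⊤.*

*Proof.* Simulate H on e cycle by cycle. We maintain that, at the start of each cycle, the current position Φ has E·Φ defined and unprovable. In each cycle do the following.

1. If E·Φ is instable, and H would never move from this cycle on if the environment stayed silent, stop and output D = E·Φ.
2. Otherwise, search for successive ⊥-moves that preserve unprovability, until the sentence is instable. By (U), such a move exists as long as the sentence is stable. This yields a finite sequence Δ, which is empty if E·Φ is already instable. The environment plays Δ in this cycle.
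3. If H moves in this cycle, its move comes after Δ. If its action is undefined, stop and output D = E·⟨Φ,Δ⟩. If its action is defined, it preserves unprovability by (U).

After a stop the environment stays silent forever. Either kind of stop then gives the required D and Γ.

The oracle ∅′ decides stability and provability. It also decides whether H ever moves in step 1, because that is a halting question about a computable process.

Suppose the simulation never stops. Only finitely many moves can act on E, so from some cycle on nobody moves. In that cycle E·Φ is instable, since otherwise the environment would move. But then step 1 stops the simulation, a contradiction. ∎

**The interpretation.** Fix a variable s. Effectively list all triples (Fₖ, fₖ, Hₖ), k = 0, 1, …, where Fₖ is a formula not containing s, fₖ assigns constants to its free variables, and Hₖ is a machine. Let eₖ be the valuation that extends fₖ, sends s to k, and is 0 elsewhere.

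If eₖFₖ is unprovable, let Dₖ be the output of Lemma 4 for Hₖ, eₖFₖ and eₖ. Otherwise let Dₖ be the sentence ⊥. Let Mₖ be the structure that Lemma 3 assigns to Dₖ. None of this refers to an interpretation, and the relation "p(**c**) holds in Mₖ" is computable in ∅′.

For each n-ary letter p, choose a tuple **u** of n distinct variables other than s, and define

> p\* is true at d  iff  p(d(**u**)) holds in Mₖ, where k = d(s).

Each p\* is finitary, and it is Δ₂ by Post's theorem. It depends only on s and **u**, so \* is F-admissible whenever s does not occur in F. By construction, M(\*,eₖ) = Mₖ.

Now let F avoid s and have an unprovable instance, given by an assignment f. Let H be any machine, and choose k with (Fₖ, fₖ, Hₖ) = (F, f, H). Consider the run Γ of H on eₖ provided by Lemma 4.

If the action of Γ first becomes undefined at a move of ⊤, then by Lemma 1 that is the first illegal move, and H loses. Otherwise (eₖF)·Γ = Dₖ. Since ‖Dₖ‖ is false in M(\*,eₖ), Lemma 1 shows that H loses again. So no machine wins F\*. ∎

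This completes the proof of the Theorem.

## 7. The variable convention is necessary

Consider the formula

F = p(x) → ⊔y ∀x p(y),

in which x is both free and quantified. Each instance p(c) → ⊔y∀x p(y) follows by rule B from the classically valid sentence p(c) → ∀x p(c). So F is valid by part 2. The machine simply chooses the value of x.

However, F is unprovable. It is instable, so it could only follow by rule B from a premise p(x) → ∀x p(t). The side condition forbids t = x. For every other term t, the premise is elementary and not classically valid, and hence is unprovable.

Thus the completeness assertion of [2], read without a variable convention, fails at F. So does the renaming Lemma 9.1 used in its proof. Passing from F to F°, as in Section 1, repairs the statement for all formulas.
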